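\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\nov}[2]{\widehat{\F #1}^{#2}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lead}{\operatorname{lead}}

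\title{Algebraic fibrings over tori and flats in RFRS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a virtually RFRS group with no $\Z^2$ subgroup, and let $\F$ be a field. We prove that if $G$ virtually maps onto $\Z^2$ with kernel of type $\FP_n(\F)$, then it virtually maps onto $\Z^m$ with kernel of type $\FP_n(\F)$ for every $m$. For virtually special groups we prove more: the ranks of such quotients are either unbounded, or bounded by the rank of an Abelian subgroup. Both results come from a theorem that produces commuting elements from a single finite non-zero $\ell^2$-Betti number of a normal subgroup.

As applications, we show that a finite complex with virtually special fundamental group can fibre over the $r$-torus only if that group contains $\Z^r$, and we determine in every degree, over $\F_2$, the tori over which a closed aspherical manifold with cubulated hyperbolic fundamental group virtually fibres algebraically.
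\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebraic fibring} of a group is an epimorphism to $\Z$ whose kernel is finitely generated. For closed $3$-manifold groups these are the maps induced by bundles over the circle, by Stallings' theorem \cite{Sta62}. Agol introduced residually finite rationally solvable (RFRS) groups in order to find such bundles in finite covers \cite{Ago08}. For RFRS groups the existence of a virtual algebraic fibring is now understood in terms of $\ell^2$-homology. The case $n=1$, $\F=\Q$ of the following theorem is due to Kielak \cite{Kie20}.

\begin{thm}[Fisher \cite{Fis}]\label{thm:fisher}
Let $\F$ be a field and let $G$ be a virtually RFRS group of type $\FP_n(\F)$. A finite-index subgroup of $G$ maps onto $\Z$ with kernel of type $\FP_n(\F)$ if and only if $b_p^{(2)}(G;\F)=0$ for all $p\leqslant n$.
\end{thm}

Here $b_p^{(2)}(G;\F)$ is the $\ell^2$-Betti number over $\F$, which is the classical one when $\F=\Q$. The vanishing hypothesis has recently been verified below the middle dimension for large classes of aspherical manifolds: over $\F_2$ by Choi \cite{Cho26} and Adiprasito--Hakavuori \cite{AH26}, and over every field for hyperbolic manifolds with virtually RFRS fundamental group by Chen \cite{Che26}.

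This paper is about what happens after the first fibring. For $n\geqslant1$ and $G$ of type $\FP_n(\F)$, define the \emph{fibring rank}
\[
r_n(G;\F)\in\{0,1,2,\dots,\infty\}
\]
to be the supremum of those $r$ for which a finite-index subgroup of $G$ maps onto $\Z^r$ with kernel of type $\FP_n(\F)$. Theorem~\ref{thm:fisher} decides whether $r_n$ is positive. The rank $r_1$ is $0$ for hyperbolic surface groups, $1$ for closed hyperbolic $3$-manifold groups, $r$ for $F_2\times\Z^r$, and $\infty$ for $F_2\times F_2$. We show that the flats in the third example are unavoidable. In the absence of $\Z^2$, the only possible values are $0$, $1$ and $\infty$.

\begin{mainthm}\label{thm:A}
Let $\F$ be a field, let $n\geqslant1$, and let $G$ be a virtually RFRS group with no subgroup isomorphic to $\Z^2$. The following are equivalent:
\begin{enumerate}
\item a finite-index subgroup of $G$ maps onto $\Z^2$ with kernel of type $\FP_n(\F)$;
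\item for every $m$, a finite-index subgroup of $G$ maps onto $\Z^m$ with kernel of type $\FP_n(\F)$;
\item a finite-index subgroup of $G$ maps onto $\Z$ with kernel $N$ of type $\FP_n(\F)$ such that $b_p^{(2)}(N;\F)=0$ for all $p\leqslant n$.
\end{enumerate}
\end{mainthm}

The case $n=1$ involves no homology. It says, for instance, that a cubulated hyperbolic group which maps onto $\Z^2$ with finitely generated kernel virtually does so onto every $\Z^m$. Theorem~\ref{thm:A} is a consequence of the next result. Its second part applies to every group that virtually embeds in a right-angled Artin group, and so to virtually special groups.

\begin{mainthm}\label{thm:B}
Let $G$ be a virtually RFRS group of type $\FP_n(\F)$ with $n\geqslant 1$. Suppose that $r=r_n(G;\F)$ is finite and positive, and let $\psi\colon H\to\Z^r$ be an epimorphism from a finite-index subgroup with kernel of type $\FP_n(\F)$.
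\begin{enumerate}
\item There is $\gamma\in H$ with $\psi(\gamma)\neq0$ whose centraliser maps onto a finite-index subgroup of $\Z^r$. In particular, $G$ contains $\Z^2$ if $r\geqslant2$.
\item If $G$ is also virtually residually torsion-free nilpotent, then $\psi$ splits over a finite-index subgroup of $\Z^r$. In particular, $G$ contains $\Z^r$.
\end{enumerate}
\end{mainthm}

The source of these subgroups is the following theorem, in which no finiteness property of the kernel is assumed.

\begin{mainthm}\label{thm:C}
Let $G$ be a finitely generated group and let $\psi\colon G\to\Z^r$ be an epimorphism with kernel $N$, where $r\geqslant1$. Suppose that $G$ is RFRS or residually torsion-free nilpotent, and that $0<b_j^{(2)}(N;\F)<\infty$ for some $j$.
\begin{enumerate}
\item If $G$ is RFRS, then every non-zero $e\in\Z^r$ has a positive multiple of the form $\psi(\gamma)$, where $\psi(C_G(\gamma))$ has finite index in $\Z^r$.
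\item If $G$ is residually torsion-free nilpotent, then there is a subgroup $A\leqslant G$ which $\psi$ maps isomorphically onto a finite-index subgroup of $\Z^r$.
\end{enumerate}
\end{mainthm}

There is a classical model for part (1). If $\Z^2$ acts on a finite complex of non-zero Euler characteristic, then a power of the first generator has an essential fixed point class. The second generator permutes the finitely many such classes, and this produces commuting elements in the extension; see \cite{Jia83} for the Nielsen theory and \cite{Sta65} for the underlying trace. That argument needs a compact fibre, and it sees only an alternating sum. Ours works in one degree at a time, with traces over Novikov rings.

Part (2) is proved with valuations. For nilpotent groups of class two it is close to results of McConnell--Pettit \cite{MP88} and Brookes \cite{Bro00}, which relate the modules over a twisted group algebra of $\Z^r$ to its commutative subalgebras.

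The results also hold for complexes that are not aspherical. In the next statement the fibre may have zero Euler characteristic, and may even be $\ell^2$-acyclic.

\begin{mainthm}\label{thm:D}
Let $X$ be a finite connected CW complex whose fundamental group $G$ is virtually RFRS. Suppose that $X$ is homotopy equivalent to the total space of a fibration over the torus $T^r$ with finitely dominated fibre. If $r\geqslant2$, then $G$ contains $\Z^2$. If $G$ is also virtually residually torsion-free nilpotent, then $G$ contains $\Z^r$.
\end{mainthm}

Finally, we combine Theorem~\ref{thm:A} with Choi's work to compute all the fibring ranks of a large class of manifolds.

\begin{maincor}\label{cor:E}
Let $M$ be a closed aspherical $d$-manifold whose fundamental group $G$ virtually embeds in a right-angled Artin group and contains no $\Z^2$. Then, for $n\geqslant1$,
\[
r_n(G;\F_2)=
\begin{cases}
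\infty&\text{if } n<\lfloor d/2\rfloor,\\
1&\text{if } n\geqslant\lfloor d/2\rfloor\text{ and $d$ is odd},\\
0&\text{if } n\geqslant\lfloor d/2\rfloor\text{ and $d$ is even}.
\end{cases}
\]
Moreover, $(-1)^{d/2}\chi(M)>0$ when $d$ is even.
\end{maincor}

This applies whenever $G$ is hyperbolic and cubulated \cite{Ago13,HW08}, for example to closed arithmetic hyperbolic manifolds of simplest type \cite{BHW11}. For these, Llosa Isenrich, Martelli, and Py \cite{LMP} and Fisher \cite{Fis} deduced from Theorem~\ref{thm:fisher} that $r_n(G;\Q)\geqslant1$ when $n<\lfloor d/2\rfloor$.

Our results are homological and hold over fields. They do not settle Kielak's conjecture that odd-dimensional hyperbolic manifolds virtually fibre over the circle \cite{Kie25}, which requires integral coefficients and a finitely presented kernel. We also do not know whether residual nilpotence can be removed from Theorem~\ref{thm:B}(2) when $r\geqslant3$.

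\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the known results that we use. Sections~\ref{sec:traces} and~\ref{sec:norms} are independent of each other, and prove the two parts of Theorem~\ref{thm:C} as statements about modules. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:A}--\ref{thm:D}. Section~\ref{sec:app} contains the proof of Corollary~\ref{cor:E} and some examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F$ is a commutative field. Modules are left modules, and chain complexes are bounded below.

\subsection{Finiteness properties}
A group $G$ is of \emph{type $\FP_n(\F)$} if the trivial module $\F$ has a free resolution over $\F G$ that is finitely generated in degrees at most $n$. This property is invariant under commensurability and is preserved by extensions. For $n=1$ it is finite generation.

A chain complex is \emph{finitely dominated} over a ring if it is a homotopy retract of a bounded complex of finitely generated free modules. Equivalently, it is homotopy equivalent to a bounded complex of finitely generated projective modules. A group is of \emph{type $\FP(\F)$} if a free resolution of $\F$ is finitely dominated over its group algebra.

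\subsection{Hughes-free division rings}
Let $G$ be residually (locally indicable and amenable). This includes residually torsion-free nilpotent groups, finitely generated RFRS groups, and all their subgroups. By Jaikin-Zapirain \cite[Corollary 1.3]{JZ21}, the algebra $\F G$ has a Hughes-free division ring of fractions $\D_G$, which is unique by Hughes \cite{Hug70}. We use the following properties; see \cite{Gra20}, \cite{JZ21} and \cite[Section 2]{Fis}.
\begin{itemize}
\item[(D1)] If $H\leqslant G$, then $\D_H$ is the division closure of $\F H$ in $\D_G$.
\item[(D2)] If $N\lhd G$, then $G$ normalises $\D_N$, and the sum of the spaces $\D_Ng$ over the cosets of $N$ is direct. This sum is a crossed product $\D_N*(G/N)$. It is all of $\D_G$ when $G/N$ is finite.
\item[(D3)] If $G/L$ is infinite cyclic, generated by the image of $t$, then $\D_G$ embeds in the twisted Laurent series skew-field $\D_L((t))$, extending the inclusion of $\D_L*\Z$.
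\item[(D4)] If $G$ is bi-ordered, then $\D_G$ is the division closure of $\F G$ in the Malcev--Neumann skew-field $\F((G))$ of series with well-ordered support.
\end{itemize}

Let $X$ be a connected CW complex with fundamental group $G$, and let $C(X)$ be the cellular chain complex of its universal cover with coefficients in $\F$. For $N\leqslant G$, put
\[
b_p^{(2)}(X,N;\F)=\dim_{\D_N}H_p(\D_N\otimes_{\F N}C(X)).
\]
When $X$ is aspherical this is $b_p^{(2)}(N;\F)$. These numbers scale by the index on passing to a finite-index subgroup \cite[Lemma 6.3]{Fis}, which extends the definition to finite-index overgroups. They depend only on the characteristic of $\F$. Indeed, the division closure of the group algebra over the prime field is again Hughes-free, and extensions of skew-fields are flat.

If $N$ is normal, then
\begin{equation}\label{eq:module}
\D_N\otimes_{\F N}C(X)=\bigl(\D_N*(G/N)\bigr)\otimes_{\F G}C(X).
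\end{equation}
The homology groups above are therefore modules over $\D_N*(G/N)$.

\subsection{RFRS groups and Novikov rings}
A group $G$ is \emph{RFRS} if it has a chain $G=G_0\geqslant G_1\geqslant\cdots$ of finite-index normal subgroups with trivial intersection, such that each $G_{i+1}$ contains the kernel of $G_i\to H_1(G_i;\Q)$. The property passes to subgroups. Right-angled Artin groups are virtually RFRS \cite{Ago08} and residually torsion-free nilpotent \cite{DK92}.

Given a homomorphism $\chi\colon H\to\R$ and a commutative ring $S$, the \emph{Novikov ring} $\widehat{SH}^\chi$ consists of the formal sums $\sum s_hh$ that have finitely many non-zero terms with $\chi(h)\leqslant c$, for each $c\in\R$. For $M\leqslant H$ we write $\widehat{SM}^\chi$ for the subring of series supported in $M$. It equals $SM$ if $\chi(M)=0$.

\begin{thm}[Kielak, Jaikin-Zapirain]\label{thm:KJZ}
Let $G$ be a non-trivial finitely generated RFRS group. Let $P$ be a complex of free $\F G$-modules, finitely generated in degrees at most $n$, such that $\D_G\otimes_{\F G}P$ is acyclic in degrees at most $n$. Then there are a finite-index normal subgroup $H\lhd G$ and an epimorphism $\chi\colon H\to\Z$ such that both complexes $\nov{H}{\pm\chi}\otimes_{\F H}P$ are acyclic in degrees at most $n$.
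\end{thm}

This is \cite[Theorem 5.2]{Kie20}, extended to all fields in the appendix of \cite{JZ21}; see \cite[Theorem 6.6]{Fis}. Those statements give a non-empty open symmetric set of characters. We have chosen a rational one and restricted it to the normal core.

\begin{thm}[{\cite{BR88}, \cite[Theorems 5.3 and 6.5]{Fis}}]\label{thm:BR}
Let $G$ be of type $\FP_n(\F)$ with $n\geqslant1$, and let $N\lhd G$ have Abelian quotient. Then $N$ is of type $\FP_n(\F)$ if and only if $\Tor_p^{\F G}(\nov{G}{\chi},\F)=0$ for all $p\leqslant n$ and all non-zero $\chi\colon G\to\R$ that vanish on $N$.
\end{thm}

\begin{thm}[Ranicki \cite{Ran95}, H\"uttemann--Steers \cite{HS17}]\label{thm:ranicki}
Let $\chi\colon G\to\Z$ be non-zero and let $P$ be a bounded complex of finitely generated free $\F G$-modules. Then $P$ is finitely dominated over $\F[\ker\chi]$ if and only if both complexes $\nov{G}{\pm\chi}\otimes_{\F G}P$ are acyclic.
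\end{thm}

\section{Traces over Novikov rings}\label{sec:traces}

In this section and the next, $G$ is a finitely generated group, $\psi\colon G\to\Z^r$ is an epimorphism with kernel $N$ and $r\geqslant1$, and $V$ is a non-zero module over $\D_N*\Z^r$ of finite dimension over $\D_N$. In this section we assume that $G$ is RFRS and that $\F$ is a prime field.

\begin{thm}\label{thm:traces}
For every non-zero $e\in\Z^r$ there is $\gamma\in G$ such that $\psi(\gamma)$ is a positive multiple of $e$ and $\psi(C_G(\gamma))$ has finite index in $\Z^r$.
\end{thm}

We first turn $V$ into a family of commuting matrices over a Novikov ring. Say that a matrix of formal sums has \emph{degree} $e$ if all its entries are supported in $\psi^{-1}(e)$.

\begin{lem}\label{lem:matrices}
There are a finite-index subgroup $H\leqslant G$, an epimorphism $\chi\colon H\to\Z$, an integer $k\geqslant1$, and a homomorphism
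\[
Y\colon\psi(H)\to\GL_k(\nov{H}{\chi})
\]
such that $Y(e)$ has degree $e$ for every $e\in\psi(H)$.
\end{lem}

\begin{proof}
Let $\mathbf v$ be a column whose entries form a basis of $V$ over $\D_N$, of length $m$. Define $A(g)\in\GL_m(\D_N)$ by $g\mathbf v=A(g)\mathbf v$. Then $A(gh)=gA(h)g^{-1}A(g)$, so $g\mapsto A(g)^{-1}g$ is a homomorphism $G\to\GL_m(\D_G)$. It is trivial on $N$, and so it induces a homomorphism $X\colon\Z^r\to\GL_m(\D_G)$. The entries of $X(\psi(g))$ lie in $\D_Ng$.

Every element of $\D_G$ is an entry of the inverse of a square matrix over $\F G$ \cite[Chapter 4]{Coh95}. Let $e_1,\dots,e_r$ be a basis of $\Z^r$. Taking a block sum, we find a square matrix $B$ over $\F G$, invertible over $\D_G$, such that all entries of the matrices $X(\pm e_i)$ occur in $B^{-1}$. Apply Theorem~\ref{thm:KJZ} to the two-term complex defined by $B$, obtaining $H\lhd G$ and $\chi\colon H\to\Z$. Put $L=\ker\chi$ and $M=H\cap N$.

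Choose a transversal $s_1,\dots,s_d$ for $H$ in $G$. After multiplying its members by elements of $H$, we may assume that
\begin{equation}\label{eq:transversal}
\psi(s_a)-\psi(s_b)\in\psi(H)\quad\Longrightarrow\quad\psi(s_a)=\psi(s_b).
\end{equation}
By (D2), the formula $s_ax=\sum_b\rho(x)_{ab}s_b$ defines a ring homomorphism $\rho\colon\D_G\to M_d(\D_H)$. We apply it to matrices entrywise. The conclusion of Theorem~\ref{thm:KJZ} says that $\rho(B)$ is invertible over $\nov{H}{\chi}$. By (D3), both $\nov{H}{\chi}$ and $\D_H$ are subrings of $\D_L((t))$, so the inverse of $\rho(B)$ is $\rho(B^{-1})$. Hence the matrices $\rho(X(\pm e_i))$ have entries in $\nov{H}{\chi}$, and so do their products. We set $Y(e)=\rho(X(e))$ and $k=md$.

It remains to check degrees. Let $e=\psi(h_0)$ with $h_0\in H$, and let $x\in\D_Nh_0$. Since $N$ spans $\D_N$ over $\D_M$, the element $s_ax$ is a sum of terms $yus_ah_0$ with $y\in\D_M$ and $u\in N$. Write $us_ah_0=hs_b$ with $h\in H$. Then $\psi(h)=e$ by \eqref{eq:transversal}, so $h\in Mh_0$. Every entry of $Y(e)$ therefore lies in $\D_Mh_0$.

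We finish by showing that any $y\in\D_M\cap\nov{H}{\chi}$ is supported in $M$. Consider the series in $\D_L((t))$ each of whose homogeneous components lies in $\D_{L\cap M}u$ for some $u\in M$. They form a skew-field containing $\F M$, and hence containing $\D_M$. So each component of $y$ lies both in $\F H$ and in some $\D_{L\cap M}u$. By (D2) for the normal subgroup $L\cap M$ of $H$, that component is supported in $(L\cap M)u$.
\end{proof}

In characteristic $p$, the trace of a matrix and of all its powers can vanish because of multiplicities. We avoid this by working modulo a power of $p$, using the congruence familiar from the theory of Witt vectors.

\begin{lem}\label{lem:traces}
Let $E$ be a group, let $\chi\colon E\to\Z$ be a homomorphism, and let $k\geqslant1$. There are a commutative ring $S$, an integer $q\geqslant1$, and functions $t_\gamma\colon M_k(\nov{E}{\chi})\to S$, depending only on the conjugacy class of $\gamma\in E$, with the following properties.
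\begin{enumerate}
\item $t_\gamma(AB)=t_\gamma(BA)$.
\item $t_{\alpha(\gamma)}(\alpha(A))=t_\gamma(A)$ for every automorphism $\alpha$ of $E$ that preserves $\chi$.
\item For given $A$ and $c$, only finitely many conjugacy classes satisfy $\chi(\gamma)=c$ and $t_\gamma(A)\neq0$. If $t_\gamma(A)\neq0$, then $\gamma$ is conjugate to a product of $q$ elements from the supports of the entries of $A$.
\item If $A$ is invertible, then $t_\gamma(A^n)\neq0$ for some $\gamma\in E$ and some $n\geqslant1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\F=\Q$, let $S=\Q$ and $q=1$. If $\F=\F_p$, choose $a$ with $p^{a+1}>k$, and let $S=\Z/p^{a+1}$ and $q=p^a$. In both cases $k\neq0$ in $S$.

For a matrix $A$ over $\widehat{SE}^\chi$, let $\tau_\gamma(A)$ be the sum of the coefficients of all conjugates of $\gamma$ in the diagonal entries of $A$. The sum is finite because $\chi$ is constant on conjugacy classes. The map $\tau_\gamma$ is additive and satisfies $\tau_\gamma(AB)=\tau_\gamma(BA)$. For a matrix $A$ over $\nov{E}{\chi}$, choose a lift $\tilde A$ to $\widehat{SE}^\chi$ and set
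\[
t_\gamma(A)=\tau_\gamma(\tilde A^q).
\]

We check that the lift does not matter when $\F=\F_p$. Expand $(\tilde A+pB)^q$ as a sum of words of length $p^a$ in the letters $\tilde A$ and $pB$. The value of $\tau_\gamma$ is constant on each orbit of the cyclic rotation of words. In an orbit of size $p^b$, other than that of $\tilde A^q$, every word contains at least $p^{a-b}$ letters $pB$. The orbit therefore contributes a multiple of $p^{b+p^{a-b}}$. This is zero in $S$, because $b+p^{a-b}\geqslant a+1$.

Now (1) and (2) are immediate, and (3) follows by choosing a lift with the same support as $A$.

For (4), suppose that all the values $t_\gamma(A^n)$ vanish. Let $\pi\colon\widehat{SE}^\chi\to S((s))$ be the ring homomorphism with $\pi(g)=s^{\chi(g)}$, and put $W=\pi(\tilde A)^q$. Summing over conjugacy classes gives
\[
\tr(W^n)=\sum_\gamma t_\gamma(A^n)s^{\chi(\gamma)}=0\qquad(n\geqslant1).
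\]
The matrix $W$ is invertible over $\F((s))$, and the kernel of $S((s))\to\F((s))$ is nilpotent. Hence $\det W$ is a unit. By the Cayley--Hamilton theorem, the identity matrix is an $S((s))$-linear combination of $W,\dots,W^k$. Taking traces gives $k=0$ in $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
Let $H$, $\chi$ and $Y$ be as in Lemma~\ref{lem:matrices}. Replacing $e$ by a positive multiple, we may assume that $e\in\psi(H)$. Let $E=H\cap\psi^{-1}(\Z e)$, which is normal in $H$. The matrices $Y(\pm e)$ have entries in $\nov{E}{\chi}$. By Lemma~\ref{lem:traces}(4), there are $n\geqslant1$ and $\gamma\in E$ with $t_\gamma(Z)\neq0$, where $Z=Y(ne)$. By (3), $\psi(\gamma)=qne$.

Let $h\in H$ and put $U=Y(\psi(h))h^{-1}$. Both $U$ and its inverse have degree $0$, so $U\in\GL_k(\nov{E}{\chi})$. Since $Z$ commutes with $Y(\psi(h))$, we have
\[
Z=U(hZh^{-1})U^{-1}.
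\]
Properties (1) and (2) now give
\[
t_{h\gamma h^{-1}}(Z)=t_{h\gamma h^{-1}}(hZh^{-1})=t_\gamma(Z)\neq0.
\]
All the elements $h\gamma h^{-1}$ have the same value under $\chi$. By (3), they fall into finitely many conjugacy classes of $E$. Thus $C_H(\gamma)E$ has finite index in $H$, and $\psi(C_H(\gamma))+\Z e$ has finite index in $\Z^r$. Since $\psi(C_H(\gamma))$ contains $\psi(\gamma)=qne$, it has finite index as well.
\end{proof}

\section{Invariant norms}\label{sec:norms}

We keep $G$, $\psi$, $N$ and $V$ as above. We now assume that $G$ is residually torsion-free nilpotent, and $\F$ is any field.

\begin{thm}\label{thm:norms}
There is a subgroup $A\leqslant G$ such that $A\cap N=1$ and $\psi(A)$ has finite index in $\Z^r$.
\end{thm}

The idea is to descend through a central series of $N$. At each step we put an invariant norm on the module, and pass to a graded piece and to the subgroup that preserves it. The subgroup $A$ will be the intersection of these subgroups.

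\subsection{Stages}
Intersect the torsion-free lower central series of $G$ with $N$, and refine it. This gives a finite or infinite chain $N=N_0>N_1>\cdots$ of normal subgroups of $G$ with trivial intersection, together with $G$-invariant epimorphisms $\chi_c\colon N_c\to\Z$ whose kernels are $N_{c+1}$. Declare $u\in N_c\smallsetminus N_{c+1}$ to be positive if $\chi_c(u)>0$. This is a bi-order on $N$, and conjugation by $G$ preserves it.

Let $\K_c=\F((N_c))$, on which $G$ acts by conjugation. For non-zero $a\in\K_c$, let $\lead(a)$ be the least element of its support, and put $v_c(a)=\chi_c(\lead(a))$. The skew-field $\K_c$ is a twisted Laurent series ring over $\K_{c+1}$. So $v_c$ is a complete, discrete, $G$-invariant valuation with residue skew-field $\K_{c+1}$. If $\lead(a)=1$, then $v_c(a)=0$, and the residue $\bar a$ again satisfies $\lead(\bar a)=1$.

\begin{defn}
A \emph{stage} is a triple $(c,S,W)$ in which
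\begin{itemize}
\item $S\leqslant G$ is a subgroup with $S\cap N=N_c$ and with $\psi(S)$ of finite index in $\Z^r$;
\item $W$ is a non-zero finite-dimensional left $\K_c$-space with an additive action of $S$;
\item $g(ax)=(gag^{-1})(gx)$ for all $g\in S$, $a\in\K_c$ and $x\in W$, and the elements of $N_c$ act as the corresponding scalars.
\end{itemize}
A stage is \emph{minimal} if $\dim W$ is the least possible among all stages.
\end{defn}

Stages exist: by (D4) we can form $W=\K_0\otimes_{\D_N}V$, and the diagonal action makes $(0,G,W)$ a stage. In a minimal stage, $W$ has no proper non-zero $S$-invariant subspace.

A \emph{seminorm} on $W$ is a function $w\colon W\to\R\cup\{\infty\}$ satisfying
\[
w(ax)=v_c(a)+w(x),\qquad w(x+y)\geqslant\min\{w(x),w(y)\}.
\]
It is a \emph{norm} if $w(x)=\infty$ only for $x=0$. Since $\K_c$ is complete, any two norms on a finite-dimensional space differ by a bounded amount away from $0$.

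\begin{lem}\label{lem:norm}
Let $(c,S,W)$ be a minimal stage with $N_c\neq1$. There are a norm $w$ on $W$ and a homomorphism $\lambda\colon S\to\Q$ extending $\chi_c$ such that $w(gx)=w(x)+\lambda(g)$ for all $g\in S$ and $x\in W$.
\end{lem}

\begin{proof}
We first show that $\chi_c$ vanishes on $[S,S]$, which is a subgroup of $N_c$. For two lattices $\Lambda,\Lambda'\subset W$ over the valuation ring of $\K_c$, put
\[
[\Lambda:\Lambda']=\operatorname{length}\bigl(\Lambda/(\Lambda\cap\Lambda')\bigr)-\operatorname{length}\bigl(\Lambda'/(\Lambda\cap\Lambda')\bigr).
\]
This index is additive and $S$-invariant. Hence $g\mapsto[\Lambda:g\Lambda]$ is a homomorphism $S\to\Z$. Its restriction to $N_c$ is $(\dim W)\chi_c$, which proves the claim. It follows that
\begin{equation}\label{eq:commute}
w(ghx)=w(hgx)
\end{equation}
for every seminorm $w$, all $g,h\in S$, and all $x\in W$.

Now fix a norm $w$ and an element $t\in S$. We will construct a norm $w'$ that is shifted by a rational constant under $t$. The construction is the usual Newton polygon argument. Let $\K_c[T]$ be the twisted polynomial ring with $Ta=(tat^{-1})T$, acting on $W$ with $T$ acting as $t$. For each vector $x$ in a fixed basis of $W$, let
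\[
f_x=T^d-\sum_{j<d}a_jT^j
\]
be the monic polynomial of least degree that kills $x$, and put $\mu_x=\min_jv_c(a_j)/(d-j)$. This is a rational number, since $t^dx\neq0$. Let $\mu$ be the least of the $\mu_x$, and define
\[
w'(y)=\liminf_{n\to\infty}\bigl(w(t^ny)-n\mu\bigr).
\]

For a basis vector $x$ we have $t^{n+d}x=\sum_j(t^na_jt^{-n})t^{n+j}x$. So each term of the sequence $w(t^nx)-n\mu$ is at least the minimum of the preceding $d$ terms, and the sequence is bounded below. Therefore $w'$ never takes the value $-\infty$. It is a seminorm, and $w'(ty)=w'(y)+\mu$.

We claim that $w'(x)<\infty$ for a basis vector $x$ with $\mu_x=\mu$. Put $\nu(\sum b_jT^j)=\min_j(v_c(b_j)+j\mu)$. Define the \emph{width} of a non-zero polynomial to be the difference between the largest and the smallest index at which this minimum is attained. Widths add under multiplication, by the proof of Gauss's lemma, and $f_x$ has positive width. Write $T^n=Qf_x+h_n$ with $\deg h_n<d$. If $\nu(h_n)>n\mu$, then $Qf_x=T^n-h_n$ is non-zero of width zero, which is impossible. Thus $\nu(h_n)\leqslant n\mu$. The rule $hx\mapsto\nu(h)$, for $\deg h<d$, is a norm on the span of $x,\dots,t^{d-1}x$, so it differs from $w$ there by a bounded amount. Since $t^nx=h_nx$, the sequence $w(t^nx)-n\mu$ is bounded above. This proves the claim.

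For $g\in S$, the function $y\mapsto w(gy)$ is a norm, so it differs from $w$ by a bounded amount. By \eqref{eq:commute}, the subspace $\{y:w'(y)=\infty\}$ is therefore $S$-invariant. It is proper by the claim, and so it is zero by minimality. Hence $w'$ is a norm. Equation \eqref{eq:commute} also shows that any $g\in S$ that shifts $w$ by a constant shifts $w'$ by the same constant.

Apply this construction successively to elements $t_1,\dots,t_r\in S$ that map to a basis of $\psi(S)$. The resulting norm is shifted by a rational constant under each $t_i$, and by $\chi_c(u)$ under each $u\in N_c$. These elements generate $S$.
\end{proof}

\subsection{The descent}
Let $(c,S,W)$, $w$ and $\lambda$ be as in Lemma~\ref{lem:norm}, and let $\xi\in W$ be non-zero. Put
\[
S'=\ker\lambda,\qquad W'=\{x:w(x)\geqslant w(\xi)\}\big/\{x:w(x)>w(\xi)\}.
\]
Then $S'\cap N=N_{c+1}$. The group $S/S'N_c\cong\lambda(S)/\Z$ is finite, so $\psi(S')$ has finite index in $\Z^r$. The quotient $W'$ is a $\K_{c+1}$-space with a compatible action of $S'$, and $\xi$ has non-zero image in it. Vectors that are independent in $W'$ lift to independent vectors of $W$, so $\dim W'\leqslant\dim W$. Hence $(c+1,S',W')$ is again a minimal stage.

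\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Choose a minimal stage $(b,S_b,W_b)$ and a non-zero vector $\xi_b\in W_b$. Iterating the construction above gives minimal stages $(c,S_c,W_c)$ for $c\geqslant b$. They come with homomorphisms $\lambda_c$ whose kernels are $S_{c+1}$, and with non-zero vectors $\xi_c\in W_c$, each the image of the previous one. If we reach $N_c=1$, we take $A=S_c$. Otherwise let $A=\bigcap_cS_c$, so that $A\cap N=1$. It suffices to show that, for each $t\in S_b$ with $\psi(t)\neq0$, the group $\psi(A)$ contains a non-zero multiple of $\psi(t)$.

Since $W_b$ is finite-dimensional, there is a relation $\sum_{j\in J}a_jt^j\xi_b=0$, where $J\subset\Z$ is finite and non-empty and each $a_j$ is non-zero. Put $g_j=\lead(a_j)t^j\in S_b$. Then $\psi(g_j)=j\psi(t)$.

We claim that there are non-empty sets $J=J_b\supseteq J_{b+1}\supseteq\cdots$ such that $g_i^{-1}g_j\in S_c$ for all $i,j\in J_c$, and such that for some $i\in J_c$ there is a relation
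\begin{equation}\label{eq:relation}
\sum_{j\in J_c}u_j\,g_i^{-1}g_j\,\xi_c=0\quad\text{in }W_c,\qquad u_j\in\K_c,\quad\lead(u_j)=1.
\end{equation}
For $c=b$, write $a_j=u_j\lead(a_j)$ and apply $g_i^{-1}$ to the original relation. This conjugates the coefficients, which preserves the condition $\lead(u_j)=1$.

Suppose that \eqref{eq:relation} holds for $c$. Let $J_{c+1}$ consist of the $j\in J_c$ for which $\lambda_c(g_i^{-1}g_j)$ is least. Choose $i'\in J_{c+1}$, and apply $g_{i'}^{-1}g_i\in S_c$ to the relation. The terms indexed by $J_{c+1}$ now have the same value under the norm as $\xi_c$, and their group elements $g_{i'}^{-1}g_j$ lie in $S_{c+1}$. The other terms have larger value. Passing to $W_{c+1}$ gives \eqref{eq:relation} for $c+1$, and proves the claim.

Since $\xi_c\neq0$, each $J_c$ has at least two elements. The sets $J_c$ are finite and decreasing, so some pair $i\neq j$ lies in all of them. Then $g_i^{-1}g_j\in A$, and its image is $(j-i)\psi(t)$.
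\end{proof}

\section{Fibring rank and the main results}\label{sec:main}

We begin with Theorem~\ref{thm:C}, in a form that covers all complexes. Theorem~\ref{thm:C} is the case in which $X$ is aspherical.

\begin{thm}\label{thm:complexC}
Let $X$ be a connected CW complex with fundamental group $G$. Theorem~\ref{thm:C} holds with $b_j^{(2)}(X,N;\F)$ in place of $b_j^{(2)}(N;\F)$.
\end{thm}

\begin{proof}
We may assume that $\F$ is a prime field. By \eqref{eq:module}, $V=H_j(\D_N\otimes_{\F N}C(X))$ is a module over $\D_N*\Z^r$. By hypothesis it is non-zero and finite-dimensional over $\D_N$. Apply Theorem~\ref{thm:traces} or Theorem~\ref{thm:norms}.
\end{proof}

To use this, we need to know that a fibring with acyclic kernel can be extended. This is a routine consequence of Theorem~\ref{thm:KJZ}.

\begin{lem}\label{lem:relative}
Let $G$ be a finitely generated RFRS group, let $N\leqslant G$, and let $n\geqslant0$. Let $P$ be a complex of free $\F N$-modules, finitely generated in degrees at most $n$, with $H_0(P)\neq0$. Suppose that $\D_N\otimes_{\F N}P$ is acyclic in degrees at most $n$. Then there are a finite-index subgroup $H\leqslant G$ and a character $\chi\colon H\to\Z$, non-zero on $M=H\cap N$, such that both complexes $\nov{M}{\pm\chi}\otimes_{\F M}P$ are acyclic in degrees at most $n$.
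\end{lem}

\begin{proof}
The hypotheses imply that $N\neq1$. The induced complex $P'=\F G\otimes_{\F N}P$ satisfies the assumptions of Theorem~\ref{thm:KJZ}, because $\D_G$ is flat over $\D_N$. Let $H$ and $\chi$ be given by that theorem.

Over $\F H$, the complex $\F H\otimes_{\F M}P$ is a direct summand of $P'$. Also, $\nov{M}{\pm\chi}$ is a direct summand of $\nov{H}{\pm\chi}$ as a right $\F M$-module. This gives the required acyclicity. If $\chi$ vanished on $M$, then $\nov{M}{\chi}$ would be $\F M$, contradicting $H_0(P)\neq0$.
\end{proof}

\begin{prop}\label{prop:extend}
Let $G$ be a finitely generated RFRS group, and let $\psi\colon G\to\Z^r$ be an epimorphism with kernel $N$, where $r\geqslant0$.
\begin{enumerate}
\item Suppose that $N$ is of type $\FP_n(\F)$ with $n\geqslant1$, and that $b_p^{(2)}(N;\F)=0$ for $p\leqslant n$. Then $r_n(G;\F)\geqslant r+1$.
\item Suppose that $G=\pi_1(X)$, that $C(X)$ is finitely dominated over $\F N$, and that $b_p^{(2)}(X,N;\F)=0$ for all $p$. Then a finite-index subgroup of $G$ maps onto $\Z^{r+1}$ with a kernel $N'$ such that $C(X)$ is finitely dominated over $\F N'$.
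\end{enumerate}
\end{prop}

\begin{proof}
In both cases we apply Lemma~\ref{lem:relative} to a suitable complex $P$. The resulting map $(\psi,\chi)\colon H\to\Z^{r+1}$ has image of rank $r+1$, and its kernel is $N'=M\cap\ker\chi$.

For (1), take $P$ to be a free resolution of $\F$ over $\F N$ that is finitely generated in degrees at most $n$. Then $N'$ is of type $\FP_n(\F)$ by Theorem~\ref{thm:BR}, applied to $M$.

For (2), let $Q$ be a bounded complex of finitely generated projective $\F N$-modules that is homotopy equivalent to $C(X)$. Choose finitely generated modules $Q_i'$ with $Q_i\oplus Q_i'$ free. Let $P$ be the direct sum of $Q$, its shift $Q[1]$, and the contractible complexes $Q_i'\to Q_i'$ placed in degrees $i+1$ and $i$. Then $P$ is bounded, finitely generated and free, and it is homotopy equivalent to $C(X)\oplus C(X)[1]$. We apply Lemma~\ref{lem:relative} with $n$ at least the top degree of $P$. By Theorem~\ref{thm:ranicki}, $P$ is finitely dominated over $\F N'$, and so is its homotopy retract $C(X)$.
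\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Restricting $\psi$ to a finite-index subgroup changes neither the rank of its image nor the finiteness properties of its kernel. We may therefore assume that $H$ is RFRS and, in case (2), residually torsion-free nilpotent. Let $N=\ker\psi$. By the maximality of $r$ and Proposition~\ref{prop:extend}(1), we have $b_j^{(2)}(N;\F)\neq0$ for some $j\leqslant n$. This number is finite because $N$ is of type $\FP_n(\F)$. Both conclusions now follow from Theorem~\ref{thm:C}.

If $r\geqslant2$, choose $\delta$ in the centraliser of $\gamma$ such that $\psi(\gamma)$ and $\psi(\delta)$ are linearly independent. Then $\langle\gamma,\delta\rangle\cong\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Each of the three conditions implies that $G$ is of type $\FP_n(\F)$. If (1) holds, then $r_n(G;\F)\geqslant2$, so $r_n(G;\F)=\infty$ by Theorem~\ref{thm:B}(1). Composing with coordinate projections gives (2).

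If (2) holds, take $m=2$ and pass to an RFRS subgroup. Let $N$ be the kernel of the first coordinate. It is an extension of $\Z$ by a group of type $\FP_n(\F)$. So $N$ is of type $\FP_n(\F)$, and its $\ell^2$-Betti numbers vanish up to degree $n$ by Theorem~\ref{thm:fisher}. This is (3).

Finally, (3) implies (1) by Proposition~\ref{prop:extend}(1), applied in an RFRS subgroup of finite index.
\end{proof}

We turn to complexes. Let $X$ be a connected CW complex with finitely generated fundamental group $G$, and suppose that $C(X)$ is finitely dominated over $\F G$. For example, $X$ may be finite, or it may be a classifying space for a group of type $\FP(\F)$. Let $r(X;\F)$ be the supremum of those $r$ for which a finite-index subgroup of $G$ maps onto $\Z^r$ with a kernel $N$ such that $C(X)$ is finitely dominated over $\F N$. We call such an $N$ a \emph{fibre of rank $r$}.

\begin{thm}\label{thm:complexes}
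Suppose that $G$ is virtually RFRS. Then $r=r(X;\F)$ is finite, and every fibre $N$ of rank $r$ has $b_j^{(2)}(X,N;\F)\neq0$ for some $j$. If $r\geqslant2$, then $G$ contains $\Z^2$. If $G$ is also virtually residually torsion-free nilpotent, then $G$ contains $\Z^r$.
\end{thm}

\begin{proof}
Suppose that $C(X)$ is homotopy equivalent to a complex of projective $\F G$-modules that vanishes above degree $d$. Let $H\to\Z^s$ have a fibre $N$ as its kernel, and put $R=\F[\Z^s]$. The complex $B=R\otimes_{\F H}C(X)=\F\otimes_{\F N}C(X)$ has finite-dimensional homology, with $H_0(B)=\F$. For an $R$-module $U$ of finite dimension over $\F$, we have $\Ext^i_R(U,R)=0$ unless $i=s$. The universal coefficient spectral sequence therefore gives
\[
H^s(\Hom_R(B,R))\cong\Ext_R^s(\F,R)\neq0.
\]
Hence $s\leqslant d$, and $r$ is finite.

Now let $N$ be a fibre of rank $r$. After passing to a finite-index subgroup, we may apply Proposition~\ref{prop:extend}(2). By the maximality of $r$, some $b_j^{(2)}(X,N;\F)$ is non-zero, and it is finite by finite domination. The remaining assertions follow from Theorem~\ref{thm:complexC}, as in the proof of Theorem~\ref{thm:B}.
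\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The fibre has finitely many components, so the image of $G\to\pi_1(T^r)$ has rank $r$. The cover of $X$ corresponding to the kernel $N$ is homotopy equivalent to a component of the fibre. Thus $C(X)$ is finitely dominated over $\F N$, and $r(X;\F)\geqslant r$. Apply Theorem~\ref{thm:complexes}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Aspherical manifolds}
In this subsection $\F=\F_2$, and tensor products over $\F_2$ carry the diagonal action. We use two results of Choi.
\begin{itemize}
\item[(C1)] If $N$ is a subgroup of a right-angled Artin group, then $H_i(N;\D_N\otimes\D_N)=0$ for all $i>0$, where $N$ acts on each factor by left multiplication \cite[Lemmas 3.1 and 4.1, Theorem 3.5]{Cho26}.
\item[(C2)] If $V$ is an $\F_2G$-module and $H^i(G;V\otimes V)=0$ for all $i<s$, then $H^i(G;V)=0$ whenever $2i<s$ \cite[Proposition 4.4]{Cho26}.
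\end{itemize}
The next lemma is Choi's proof of Singer vanishing, which is the case $r=0$, applied to a different coefficient module.

\begin{lem}\label{lem:singer}
Let $G$ be the fundamental group of a closed aspherical $d$-manifold, and suppose that $G$ embeds in a right-angled Artin group. Let $N$ be the kernel of an epimorphism $G\to\Z^r$. Then $b_j^{(2)}(N;\F_2)=0$ whenever $2j<d-r$.
\end{lem}

\begin{proof}
Let $j$ be least such that $V=H_j(N;\D_N)$ is non-zero, and put $R=\D_N*\Z^r$. By \eqref{eq:module}, $V$ is the lowest non-zero homology group of a complex of free $R$-modules induced from a resolution of $\F_2$. Hence $H^j(G;V)\cong\Hom_R(V,V)\neq0$.

As a module over $N$, the product $V\otimes V$ is a direct sum of copies of $\D_N\otimes\D_N$. By (C1) and the Lyndon--Hochschild--Serre spectral sequence, $H_i(G;V\otimes V)=0$ for $i>r$. By Poincar\'e duality, $H^i(G;V\otimes V)=0$ for $i<d-r$. Now (C2) gives $2j\geqslant d-r$.
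\end{proof}

\begin{thm}\label{thm:manifolds}
Let $M$ be a closed aspherical $d$-manifold whose fundamental group $G$ virtually embeds in a right-angled Artin group. Let $r=r(M;\F_2)$ and $n\geqslant1$.
\begin{enumerate}
\item We have $r_n(G;\F_2)\geqslant d-2n$.
\item If $n\geqslant\lfloor d/2\rfloor$, then $r_n(G;\F_2)=r$.
\item The group $G$ contains $\Z^r$, and $d-r$ is even. If $r=0$, then $(-1)^{d/2}\chi(M)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may pass to finite covers throughout, so we assume that $G$ is RFRS and embeds in a right-angled Artin group.

(1) Suppose that a finite-index subgroup maps onto $\Z^s$ with kernel of type $\FP_n(\F_2)$, where $0\leqslant s<d-2n$. By Lemma~\ref{lem:singer}, the $\ell^2$-Betti numbers of the kernel vanish up to degree $n$. Proposition~\ref{prop:extend}(1) gives $r_n(G;\F_2)\geqslant s+1$. Induction on $s$ proves (1).

(2) Clearly $r_n(G;\F_2)\geqslant r$. For the converse we use a duality argument as in \cite{HK07,FIK25}. Let $H\to\Z^s$ have kernel $N$ of type $\FP_n(\F_2)$, and let $\chi\colon H\to\R$ be a non-zero character that vanishes on $N$. By Theorem~\ref{thm:BR}, the Novikov complexes of $H$ for $\pm\chi$ are acyclic in degrees at most $n$. They consist of free modules, so the dual cochain complexes are acyclic in the same range. By Poincar\'e duality, which exchanges $\chi$ and $-\chi$, the Novikov complexes are also acyclic in degrees at least $d-n$. Since $d-n\leqslant n+1$, they are acyclic. By Theorem~\ref{thm:BR} again, $N$ is of type $\FP_d(\F_2)$. As its cohomological dimension is at most $d$, it is of type $\FP(\F_2)$. Hence $s\leqslant r$.

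(3) Theorem~\ref{thm:complexes} shows that $G$ contains $\Z^r$, and that a fibre $N$ of rank $r$ has a non-zero $\ell^2$-Betti number. If $\Gamma\to\Z$ is an epimorphism with kernel $\Gamma'$ of type $\FP(\F_2)$, then
\[
H^{i+1}(\Gamma;\F_2\Gamma)\cong H^i(\Gamma';\F_2\Gamma')
\]
for all $i$, by \cite[Theorem D]{FIK25}. Applying this $r$ times shows that $N$ is a Poincar\'e duality group of dimension $d-r$ over $\F_2$. Its $\ell^2$-Betti numbers are therefore symmetric about $(d-r)/2$; see \cite[Lemmas 4.1 and 4.2]{Cho26}. By Lemma~\ref{lem:singer}, they vanish in every other degree. So $d-r$ is even, and $b^{(2)}_{(d-r)/2}(N;\F_2)>0$. If $r=0$, then $N$ has finite index in $G$, and the last assertion follows from the Euler--Poincar\'e formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
If $n<\lfloor d/2\rfloor$, then $r_n(G;\F_2)\geqslant d-2n\geqslant2$ by Theorem~\ref{thm:manifolds}(1). So $r_n(G;\F_2)=\infty$ by Theorem~\ref{thm:A}.

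Since $G$ contains no $\Z^2$, Theorem~\ref{thm:manifolds}(3) gives $r(M;\F_2)\leqslant1$, and its value is determined by the parity of $d$. The remaining assertions follow from Theorem~\ref{thm:manifolds}(2) and (3).
\end{proof}

\subsection{Examples and a question}

\begin{rem}
Theorem~\ref{thm:complexes} contains Fisher's theorem that an amenable RFRS group of type $\FP(\Q)$ is virtually Abelian \cite[Theorem D]{Fis}. Indeed, a fibre of maximal rank is then amenable and has a non-zero $\ell^2$-Betti number, so it is finite.
\end{rem}

\begin{rem}
The group $F_2\times\Z^r$ has $r_n=r$ for every $n\geqslant1$, so all finite values of the fibring rank occur.

The integral Heisenberg group of Hirsch length $2g+1$ has $r_n=2g$, while its Abelian subgroups have rank at most $g+1$. For $g\geqslant2$, this shows that the RFRS hypothesis cannot be dropped from Theorem~\ref{thm:B}(2). The kernel of its Abelianisation is infinite cyclic, and hence $\ell^2$-acyclic. So the Betti number in Theorem~\ref{thm:C}(2) must be assumed non-zero. The Abelianisation of $F_2$ shows that it must also be assumed finite.
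\end{rem}

The proof of Theorem~\ref{thm:norms} uses an order on $N$ that is invariant under all of $G$. An RFRS chain provides invariant characters only on smaller and smaller subgroups of finite index, and this leaves the following open for $r\geqslant3$.

\begin{q}
Let $G$ be a virtually RFRS group with $r_n(G;\F)=r<\infty$. Must $G$ contain $\Z^r$?
\end{q}

\end{document}
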